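\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}

\title{A Short Proof That Informed Preferences Can Be Elicited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Camara, Immorlica, and Lucier show that a planner can estimate a population's average value even when people must pay to discover their own values. His estimate is asymptotically correct in some equilibrium, and asymptotically no worse than the prior mean in any equilibrium. We give a short, elementary proof of this theorem. The guarantee for all equilibria follows from one deviation and Pythagoras' theorem. The favorable equilibrium is explicit, pure, and symmetric. The same lemmas prove their theorem on social choice in full generality.

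\bigbreak\noindent\textit{Keywords}: Information acquisition; preference elicitation; sufficient statistics.
\end{abstract}

\section{Introduction}

Someone who is asked to value an unfamiliar product may prefer a cheap guess to a costly investigation. If many people guess from similar evidence, their mistakes survive averaging. Camara, Immorlica, and Lucier (2025), henceforth CIL, prove that a planner can overcome this problem with side bets, while knowing nothing about how people learn. How much machinery does that conclusion require?

We show that conditional expectations and a little linear algebra are enough. We prove CIL's main theorem, on market research, and then their theorem on social choice. In both cases we keep their assumptions and obtain their conclusions.

\paragraph{Model.}
There are $n$ agents whose values are independent given a hidden state. Each buys a signal and then sends a message. The planner wants two guarantees as $n$ grows. In every equilibrium, he should do as well as if he knew the prior. In some equilibrium, he should do as well as if he also knew the state.

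\paragraph{Market Research.}
Theorem \ref{T1} (CIL's Theorem 1) provides both guarantees under square loss. The original proof runs through three lemmas, a corollary, and six claims. It bounds the value of information under the continuous ranked probability score. It then takes a sequence of possibly mixed equilibria of an auxiliary instance, shows that average reports converge, deduces that expected scores converge, and carries the equilibria back to the original instance.

We make two changes. First, instead of computing the value of information, we write down one deviation and expand a square. Second, we let each agent attach a number, or \emph{label}, to her report, and have her neighbor bet on it. Labels sustain an equilibrium in which everyone learns all that she can about the state. Reports are then exactly unbiased in every state. No fixed point or limit of equilibria is needed to find this equilibrium, and the mean squared error in it is at most $1/(4n)$.

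\paragraph{Social Choice.}
Theorem \ref{T2} (CIL's Theorem 3) provides both guarantees for a binary public decision. For the general case, CIL perturb the Vickrey--Clarke--Groves (VCG) mechanism with Laplace noise, and use five more lemmas and six more claims. We use a voting rule under which the probability of approval is affine in each agent's report. An agent bets on the slope and the intercept, and no further lemma is required.

\subsection{Related Literature}

\paragraph{Preference Elicitation.}
The model and both theorems are due to CIL, and theirs are the only earlier proofs we know of. We also take four ideas from them: adding large bets to the mechanism of Becker, DeGroot, and Marschak (1964), or BDM; arguing that bets decorrelate an agent's error from what she bets on; seeking a favorable equilibrium among the most predictive signals; and occasionally appointing a dictator. Our contributions are the direct argument for Lemma \ref{L1}, the use of labels to enforce sufficient signals, and the reduction of social choice to the same lemmas. We do not revisit CIL's impossibility theorem for other loss functions.

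\paragraph{Peer Prediction.}
Bets on other agents' messages go back at least to Cr\'emer and McLean (1988). Miller, Resnick, and Zeckhauser (2005) score an agent against a peer and scale up the score to induce effort. Our bet on a neighbor's label is of this kind.

\paragraph{Higher-Order Beliefs.}
With conditionally independent signals, an agent's forecast of a peer's belief is linear in her own belief. This structure is exploited by Prelec, Seung, and McCoy (2017) and Chen, Mueller-Frank, and Pai (2021); see also Samet (1998). Lemma \ref{L3} uses the fact that distinct beliefs give distinct forecasts. We prove that fact, but claim no novelty for it.

\paragraph{Social Choice.}
Austen-Smith and Banks (1996) show that conditioning on being pivotal can distort votes. Our voting rule charges only pivotal agents, as in Clarke (1971). The expected charge is quadratic in the report, as in quadratic voting (Lalley and Weyl 2018).

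\section{Model}

We recall CIL's model. Each of $n\geq2$ agents receives an allocation $x_i\in\{0,1\}$, for which she has a value $v_i$ in a known interval $\V=[v_L,v_H]$. Choose the unit of money so that $\V\subseteq[-\frac12,\frac12]$.

\subsection{Information Acquisition}

Types $\theta_1,\ldots,\theta_n$ are i.i.d.\ given a state $\omega$, and $v_i=v(\theta_i)$. A \emph{signal} $s\in\mathcal S$ is a function of $(\omega,\theta_i)$ that agent $i$ can observe at cost $c(s,\theta_i)\in[0,\infty]$. Write $C(s)=\E[c(s,\theta_i)]$, and call $s$ \emph{affordable} if $C(s)<\infty$. These primitives form an \emph{instance}, which is known to the agents only.

\subsection{Assumptions}

\begin{assume}
There are finitely many signals, and $(\omega,\theta_i)$ has finite support.
\end{assume}

\begin{assume}\label{A2}
There is an affordable signal $\bar s$ whose realization determines $v_i$ and the realization of every affordable signal.
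\end{assume}

CIL state Assumption \ref{A2} in two parts: finite-cost signals can be combined at finite cost, and one of them reveals $v_i$. The signal $\bar s$ is the combination of all finite-cost signals that they use in their Appendices A.2 and A.5. Let $\bar c=C(\bar s)$. We discard unaffordable signals, which are never best replies, and states of probability zero.

\subsection{Mechanism Design}

A \emph{mechanism} maps the agents' messages, possibly at random, to allocations $x_i$, transfers $t_i$, and an estimate $e$. Agent $i$ picks a signal $s_i$ before learning anything, sees its realization, and sends a message. She may randomize privately at both steps. Her utility is $v_ix_i+t_i-c(s_i,\theta_i)$. \emph{Equilibrium} means Bayes--Nash equilibrium, which may be mixed or asymmetric.

\subsection{Planner's Problem}

The planner's loss depends on $e$ and on the distribution of values given $\omega$. The \emph{ex-ante benchmark} is the least expected loss of a constant estimate. The \emph{ex-post benchmark} is the least expected loss of an estimate that depends on $\omega$.

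Consider a sequence of mechanisms indexed by $n$. It \emph{guarantees} a benchmark \emph{in all equilibria} if, for each instance and each sequence of equilibria, the limit superior of expected loss is at most the benchmark. It does so \emph{in favorable equilibria} if, for each instance, this holds for some sequence of equilibria.\footnote{Only large $n$ matter, so we construct equilibria for large $n$, as CIL do. Our mechanisms also have equilibria for the remaining $n$, by the existence theorem quoted in Appendix \ref{ApB}.}

Throughout, $\mu=\E[v_i\mid\omega]$ is the population's average value and $\mu_0=\E[v_i]$ is its prior mean.

\section{Market Research}

Suppose that the planner chooses $e\in\V$ and suffers \emph{square loss} $(e-v)^2$, where $v$ is the value of a consumer outside the sample. His expected loss is
\begin{equation}\label{E-loss}
\E[(e-\mu)^2]+\E[\Var(v\mid\omega)].
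\end{equation}
He controls only the first term. It equals $\Var(\mu)$ at the ex-ante benchmark and zero at the ex-post benchmark.

\begin{theorem}[CIL]\label{T1}
Under square loss, a single sequence of mechanisms guarantees both
\begin{enumerate}
\item the ex-ante benchmark in all equilibria, and
\item the ex-post benchmark in favorable equilibria.
\end{enumerate}
\end{theorem}

\subsection{BDM-with-Labels Mechanism}

\begin{defn}\label{D1}
In the \emph{BDM-with-labels mechanism} with stakes $\lambda_n>0$, agent $i$ sends a report $r_i\in\V$, a label $w_i\in[0,1]$, and a bet $b_i\in[-1,1]^2$. The \emph{target} of her bet is
\[
Z_i=(w_{i+1},\tilde r_i),\qquad\text{where}\quad \tilde r_i=\frac1{n-1}\sum_{j\neq i}r_j\quad\text{and}\quad w_{n+1}=w_1.
\]
The planner draws prices $p_i$ independently and uniformly from $[-\frac12,\frac12]$, and sets
\[
x_i=\one(r_i\geq p_i),\qquad t_i=-p_ix_i-\lambda_n|b_i-Z_i|^2,\qquad e=\frac1n\sum_{i=1}^nr_i.
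\]
\end{defn}

Any stakes $\lambda_n\to\infty$ will do. Adding a constant to the transfers turns the penalty into a bonus without changing incentives.

An agent is indifferent about her own label, so labels serve purely as a coordination device. Appendix \ref{ApB} gives a short proof for CIL's original mechanism, which has no labels, at the price of a fixed-point theorem.

\subsection{Intuition for Theorem \ref{T1}}

An agent's \emph{error} is her value minus her expectation of it. If her error were correlated with her target, she could buy $\bar s$, learn the error, and adjust her bet in proportion to it. At high stakes, therefore, the average error is nearly orthogonal to the average report. By Pythagoras' theorem, the average report is then about as close to $\mu$ as the prior mean is, or closer.

To see what labels add, take the example in CIL's Proposition 1, in its original units. The state and the values are independent fair bits. The signal $\one(v_i\geq\omega)$ is free, while learning $v_i$ is expensive. If everyone relies on the free signal, the average report is biased in each state. If everyone learns her value, the others' average report is unpredictable, and a bet on it gives no reason to keep learning.

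Now let each agent buy $\bar s$ and use her posterior probability of $\omega=1$ as her label. This probability $\pi$ is $0$, $\frac12$, or $1$, and her best forecast of her neighbor's label is $\frac14+\frac12\pi$. She needs both the free signal and her value to compute it. At high stakes, she buys $\bar s$ as well.

In general, labels make agents buy signals that say as much about the state as $\bar s$ does. An agent with such a signal may still be unsure of her value, but her error has mean zero in every state. Appendix \ref{Ap-T1} gives the proof.

\section{Social Choice}

Now the planner takes one decision $x\in\{0,1\}$ for the whole population, and his loss is $-\mu x$. A \emph{social choice mechanism} is one with $e=x_1=\cdots=x_n=x$. Writing $z^+=\max\{z,0\}$, the ex-ante benchmark is $-\mu_0^+$ and the ex-post benchmark is $-\E[\mu^+]$.

\subsection{Statement of Theorem \ref{T2}}

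\begin{theorem}[CIL]\label{T2}
A single sequence of social choice mechanisms guarantees both
\begin{enumerate}
\item the ex-ante benchmark in all equilibria, and
\item the ex-post benchmark in favorable equilibria.
\end{enumerate}
\end{theorem}

This is the general statement. Neither values nor signals need be binary.

\subsection{Voting-with-Labels Mechanism}

We count each BDM purchase as a vote in favor.

\begin{defn}\label{D2}
In the \emph{voting-with-labels mechanism}, reports, labels, and prices are as in Definition \ref{D1}, and bets lie in $[-1,1]^3$. Agent $i$'s \emph{ballot} is $\xi_i=\one(r_i\geq p_i)$. With probability $1-1/n$, the decision is $x=\one(\sum_j\xi_j\geq n/2)$. Otherwise, it is the ballot of a uniformly drawn dictator.

Agent $i$ is \emph{pivotal} if, given this lottery's outcome and the other ballots, changing her ballot would change $x$. Her target is $Z_i=(w_{i+1},q_i,a_i)$, where
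\[
q_i=\Pr[i\text{ is pivotal}\mid r_{-i}],\qquad a_i=\Pr[i\text{ is not pivotal and }x=1\mid r_{-i}].
\]
Her transfer is $t_i=-p_i\xi_i\one(i\text{ is pivotal})-\lambda_n|b_i-Z_i|^2$.
\end{defn}

The probabilities $q_i$ and $a_i$ concern only the planner's own randomization, so he can compute them from the reports. We take $\lambda_n=n^5$.

\subsection{Intuition for Theorem \ref{T2}}

The vote share is close to one half plus the average report, so the decision follows the sign of that average. A pivotal agent faces the BDM mechanism, and she reports her expected value given that she is pivotal. The bet on $q_i$ makes this conditioning almost irrelevant. Together with the bet on $a_i$, it also makes her error almost uncorrelated with the decision. Labels supply the favorable equilibrium as before. Appendix \ref{Ap-T2} gives the proof.

\section{Conclusion}

CIL's two guarantees can be assigned to two separate bets. A bet on the others' reports protects the planner in every equilibrium. A bet on a neighbor's label creates an equilibrium with unbiased reports. The proof is short because the second bet does not depend on the reports that it is meant to improve. As in CIL, the stakes grow without bound and the agents share a prior.

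\appendix

\section{Proofs}

\subsection{Notation}

Fix an instance. Let $|\cdot|$ be the Euclidean norm and $\|X\|=(\E|X|^2)^{1/2}$. Set
\[
R=\frac1n\sum_ir_i,\qquad V=\frac1n\sum_iv_i,\qquad \gamma_n=\sqrt{\bar c/\lambda_n},\qquad \eta_n=\frac1{2\sqrt n}.
\]
A variable confined to an interval of length one has variance at most $\frac14$. Hence an average of $n$ conditionally independent such variables is within $\eta_n$ of its conditional mean in $\|\cdot\|$. We call this the \emph{variance bound}. In particular, $\|V-\mu\|\leq\eta_n$.

Let $\E_i$ condition on agent $i$'s chosen signal, its realization, and her message. Since she randomizes privately, the message adds no information about the state, the types, or the other messages. Her \emph{error} is $\epsilon_i=v_i-\E_i[v_i]$. Thus $\E_i[\epsilon_i]=0$ and $|\epsilon_i|\leq1$.

\subsection{Proof of Theorem \ref{T1}}\label{Ap-T1}

Averaged over the price, agent $i$'s surplus from the sale is
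\begin{equation}\label{E-bdm}
\int_{-1/2}^{r_i}(v_i-p)\,dp=\tfrac12\left(v_i+\tfrac12\right)^2-\tfrac12(v_i-r_i)^2.
\end{equation}
She therefore chooses her strategy to minimize
\begin{equation}\label{E-obj}
\underbrace{\E\left[\tfrac12q_i(v_i-r_i)^2+C(s_i)\right]}_{\text{base loss}}\;+\;\lambda_n\|b_i-Z_i\|^2,
\end{equation}
where $q_i=1$. The three lemmas below, proved in Appendices \ref{Ap-L1}--\ref{Ap-L3}, hold for any game of this form. That is, $q_i>0$ may be any bounded function of the others' reports. The target $Z_i$ may be any function of their reports and labels that has first coordinate $w_{i+1}$ and takes values in the cube $K$ of permitted bets.

\begin{lemma}\label{L1}
In every equilibrium, $\|\E_i[\epsilon_iZ_i]\|\leq\gamma_n$ for every agent $i$.
\end{lemma}

Let $\pi_i$ be the posterior distribution of the state given $\bar s(\omega,\theta_i)$. Call a signal \emph{sufficient} if its realization determines $\pi_i$. For example, $\bar s$ is sufficient.

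\begin{lemma}\label{L2}
If agent $i$ uses only sufficient signals, then $\E[\epsilon_i\mid\omega]=0$ and $\E_i[\epsilon_iq_i]=0$.
\end{lemma}

In the \emph{base game}, agents may use only sufficient signals, send only reports, and minimize their base losses.

\begin{lemma}\label{L3}
There is a number $\lambda^*$, depending only on the instance, such that if $\lambda_n\geq\lambda^*$, every equilibrium of the base game becomes an equilibrium of the full game once suitable labels and bets are added.
\end{lemma}

\paragraph{All Equilibria.}
By \eqref{E-obj}, in any equilibrium $r_i=\E_i[v_i]$ almost surely, so $V-R$ is the average error. Since $\epsilon_i$ is orthogonal to constants and to $r_i$, Lemma \ref{L1} gives
\[
\big|\E[\epsilon_i(R-\mu_0)]\big|=\tfrac{n-1}{n}\big|\E[\epsilon_i\tilde r_i]\big|\leq\gamma_n.
\]
Averaging over $i$,
\begin{equation}\label{E-orth}
\big|\E[(V-R)(R-\mu_0)]\big|\leq\gamma_n.
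\end{equation}
Expanding the square of $V-\mu_0=(V-R)+(R-\mu_0)$ now yields
\[
\|V-R\|^2\leq\|V-\mu_0\|^2+2\gamma_n.
\]
Since $\|V-\mu\|\to0$ and $\gamma_n\to0$, we obtain $\limsup_n\|\mu-R\|^2\leq\Var(\mu)$. By \eqref{E-loss}, this is the ex-ante guarantee.

\paragraph{Favorable Equilibria.}
Because $q_i=1$, the base game consists of $n$ separate decision problems. Let every agent buy the same sufficient signal $s$, chosen to minimize $\frac12\E[\Var(v_i\mid s)]+C(s)$, and report $r_i=\E_i[v_i]$. By Lemma \ref{L3}, this is part of an equilibrium for all large $n$. Given $\omega$, the reports are independent, and each has mean $\mu$ by Lemma \ref{L2}. The variance bound gives $\|R-\mu\|^2\leq1/(4n)$. By \eqref{E-loss}, this is the ex-post guarantee.\qed

\subsection{Proof of Theorem \ref{T2}}\label{Ap-T2}

If agent $i$ is pivotal, then $x=\xi_i$. The events defining $q_i$ and $a_i$ involve neither $p_i$ nor $r_i$. So, given all types, signals, and messages, the probability of $x=1$ is
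\begin{equation}\label{E-affine}
a_i+\left(r_i+\tfrac12\right)q_i.
\end{equation}
Her payoff, apart from the bet and the signal cost, is $v_ia_i$ plus $q_i$ times \eqref{E-bdm}. Dropping terms that she cannot affect, she again minimizes \eqref{E-obj}, and the three lemmas apply. The chance of being dictator ensures $q_i\geq n^{-2}$. Her unique optimal report is the weighted mean
\begin{equation}\label{E-report}
r_i=\frac{\E_i[q_iv_i]}{\E_i[q_i]}=\E_i[v_i]+\frac{\E_i[\epsilon_iq_i]}{\E_i[q_i]}\in\V.
\end{equation}

Next, under any strategies,
\begin{equation}\label{E-sign}
\E[R^+-Rx]\leq2\eta_n.
\end{equation}
Indeed, given the reports, the margin $M=\frac1n\sum_j\xi_j-\frac12$ has mean $R$, so $\|M-R\|\leq\eta_n$ by the variance bound. When $x=\one(M\geq0)$, the quantity $R^+-Rx$ vanishes unless zero lies between $R$ and $M$, and it is then at most $|R|\leq|M-R|$. The dictator adds at most $1/(2n)\leq\eta_n$ to the expectation.

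\paragraph{All Equilibria.}
Combining Lemma \ref{L1} with \eqref{E-report} and with \eqref{E-affine} gives
\begin{align*}
\E\big|r_i-\E_i[v_i]\big|&\leq n^2\gamma_n,\\
\big|\E[\epsilon_ix]\big|&=\Big|\E\Big[\E_i[\epsilon_ia_i]+\left(r_i+\tfrac12\right)\E_i[\epsilon_iq_i]\Big]\Big|\leq2\gamma_n.
\end{align*}
Let $x_0=\one(\mu_0\geq0)$. Since $\E[\epsilon_ix_0]=0$, these bounds imply $\E[(v_i-r_i)(x-x_0)]\geq-(n^2+2)\gamma_n$. Average over $i$, and use \eqref{E-sign} together with $Rx_0\leq R^+$, to get
\begin{align*}
\E[\mu x]-\mu_0^+&=\E[(\mu-V)(x-x_0)]+\E[(V-R)(x-x_0)]+\E[R(x-x_0)]\\
&\geq-\eta_n-(n^2+2)\gamma_n-2\eta_n.
\end{align*}
With $\lambda_n=n^5$, the right side tends to zero.

\paragraph{Favorable Equilibria.}
By Lemma \ref{L2} and \eqref{E-report}, the report $r_i=\E_i[v_i]$ is optimal after any sufficient signal, whatever the others do. With these reports fixed, the base game reduces to a choice of signals. Every finite game has a mixed equilibrium (Nash 1950), so the base game has an equilibrium with these reports. Lemma \ref{L3} extends it to the full game for all large $n$. As before, Lemma \ref{L2} and the variance bound give $\|R-\mu\|\leq\eta_n$. The map $z\mapsto z^+-zx$ is $1$-Lipschitz, so \eqref{E-sign} yields $\E[\mu^+-\mu x]\leq3\eta_n\to0$.\qed

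\subsection{Proof of Lemma \ref{L1}}\label{Ap-L1}

Let $g=\E_i[\epsilon_iZ_i]$. Suppose that agent $i$ buys $\bar s$ and uses it to simulate her equilibrium strategy. She then knows the simulated message and $g$. She also knows $v_i$, and hence the simulated error $\epsilon_i$. Let her send the simulated report and label, but bet on the point of $K$ nearest to $b_i+\epsilon_ig$. Since $K$ is convex and contains $Z_i$, this point is at least as close to $Z_i$ as $b_i+\epsilon_ig$ is. Her mean squared betting error falls by at least
\[
\|b_i-Z_i\|^2-\|b_i+\epsilon_ig-Z_i\|^2
=2\E\big[g\cdot\E_i[\epsilon_i(Z_i-b_i)]\big]-\|\epsilon_ig\|^2\geq\|g\|^2,
\]
because $\E_i[\epsilon_ib_i]=0$ and $|\epsilon_i|\leq1$. Her base loss rises by at most $\bar c$. In equilibrium, therefore, $\lambda_n\|g\|^2\leq\bar c$.\qed

\subsection{Proof of Lemma \ref{L2}}

Condition on agent $i$'s choices and on $\bar s(\omega,\theta_i)$. Then $\epsilon_i$ is determined and the state has distribution $\pi_i$. Hence, for any function $f$ of the state,
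\[
\E_i[\epsilon_if(\omega)]=\E_i\Big[\epsilon_i\sum_{\omega'}\pi_i(\omega')f(\omega')\Big]=0,
\]
since she knows $\pi_i$ and $\E_i[\epsilon_i]=0$. Taking $f$ to be the indicator of a state gives the first claim. Taking $f(\omega)=\E[q_i\mid\omega]$ gives the second, since $q_i$ is independent of her type and choices given $\omega$.\qed

\subsection{Proof of Lemma \ref{L3}}\label{Ap-L3}

First, we choose the labels. Let $\Pi$ be the finite set of possible posteriors. An agent with posterior $\pi\in\Pi$ believes that another agent $j$ has posterior $\rho\in\Pi$ with probability
\[
T_\pi(\rho)=\sum_\omega\pi(\omega)\Pr[\pi_j=\rho\mid\omega]=\Pr[\pi_j=\rho]\,\langle\pi,\rho\rangle,
\quad\text{where}\quad
\langle\pi,\rho\rangle=\sum_\omega\frac{\pi(\omega)\rho(\omega)}{\Pr[\omega]}.
\]
The second equality is Bayes' rule. If $T_\pi=T_{\pi'}$, then $\pi-\pi'$ is orthogonal to both $\pi$ and $\pi'$ in this inner product, so $\pi=\pi'$. The vectors $T_\pi$ are therefore distinct. By avoiding finitely many hyperplanes, we can pick $w\in[0,1]^\Pi$ such that
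\[
h(\pi)=\sum_{\rho\in\Pi}T_\pi(\rho)w(\rho)
\]
is injective on $\Pi$. A signal $s$ that is not sufficient then fails to determine $h(\pi_i)$. As there are finitely many signals, there is a $\delta>0$ with $\E[\Var(h(\pi_i)\mid s)]\geq\delta$ for all such $s$. Set $\lambda^*=\bar c/\delta$.

Second, take an equilibrium of the base game. Let each agent $j$ add the label $w(\pi_j)$, which she knows, and bet the expectation of $Z_j$ given her signal. This is well defined because targets do not depend on bets.

Consider a deviation by agent $i$; it is enough to treat one that uses a single signal $s$. By conditional independence,
\[
\E[Z_i\mid\bar s]=\sum_\omega\pi_i(\omega)\E[Z_i\mid\omega].
\]
This is a function of $\pi_i$ whose first coordinate is $h(\pi_i)$. So it is the bet that she currently makes, and no signal allows a better one. There are two cases.
\begin{enumerate}
\item If $s$ is sufficient, she cannot lower her base loss either, since we started from an equilibrium of the base game.
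\item If $s$ is not sufficient, then by Pythagoras' theorem her betting penalty rises by at least
\[
\lambda_n\big\|\E[Z_i\mid\bar s]-\E[Z_i\mid s]\big\|^2\geq\lambda_n\E[\Var(h(\pi_i)\mid s)]\geq\lambda_n\delta\geq\bar c.
\]
Her base loss was at most $\bar c$, since in the base game she could have bought $\bar s$ and reported $v_i$. It cannot fall below zero.
\end{enumerate}
In neither case does she gain.\qed

\section{Supplemental Appendix: Removing the Labels}\label{ApB}

This appendix is not needed for Theorems \ref{T1} and \ref{T2}. In CIL's \emph{BDM-with-betting} mechanism, agent $i$ reports $r_i\in\V$ and faces a price that is uniform on $\V$. She also reports a distribution function $b_i$ for $\tilde r_i$ and, up to a constant, pays $\lambda_n\int_\V(b_i(z)-\one(\tilde r_i\leq z))^2dz$. The estimate is $R$.

\begin{prop}[CIL]
If $\lambda_n\to\infty$, BDM-with-betting has both properties in Theorem \ref{T1}.
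\end{prop}

For the favorable equilibrium we follow CIL's plan, with a contraction in $L^2$ replacing their argument for the convergence of scores. We use the theorem of Glicksberg (1952): a game with finitely many players, compact metric spaces of pure strategies, and continuous payoffs has a mixed equilibrium.

\begin{proof}
Let $\phi(u)=\one(u\leq\cdot)\in L^2(\V)$, and let $|\cdot|$ now denote the norm of that space. For $u,u'\in\V$,
\begin{equation}\label{E-phi}
u=v_H-\int_\V\phi(u)\qquad\text{and}\qquad|\phi(u)-\phi(u')|^2=|u-u'|.
\end{equation}
Agent $i$ minimizes \eqref{E-obj} with $q_i=1/(v_H-v_L)$ and $Z_i=\phi(\tilde r_i)$. Her bets range over the set $K\subseteq L^2(\V)$ of nondecreasing functions with values in $[0,1]$. This set is convex, and it is compact by Helly's selection theorem and bounded convergence. The proof of Lemma \ref{L1} makes no use of labels and applies unchanged. By \eqref{E-phi} and the Cauchy--Schwarz inequality, it gives $|\E[\epsilon_i\tilde r_i]|\leq\gamma_n$. Inequality \eqref{E-orth} and the ex-ante guarantee follow as before.

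Call $s$ \emph{adequate} if $\E[\phi(\mu)\mid s]=\E[\phi(\mu)\mid\bar s]$. Confine the agents to adequate signals. A pure strategy is then a signal and a point of $\V\times K$ for each of finitely many realizations, so Glicksberg's theorem gives an equilibrium. It satisfies \eqref{E-orth}, because $\bar s$ is adequate. By \eqref{E-phi}, an adequate signal determines $\E[\mu\mid\bar s]$, so $\E[\epsilon_i\mu]=\E\big[\epsilon_i\E[\mu\mid\bar s]\big]=0$. Combining these facts with $\E[\epsilon_i]=0$,
\[
\|\mu-R\|^2=\E[(V-R)(\mu-R)]+\E[(\mu-V)(\mu-R)]\leq\gamma_n+\eta_n\to0.
\]

It remains to lift the restriction on signals. Since $|\tilde r_i-R|\leq1/n$, equation \eqref{E-phi} gives $\|Z_i-\phi(\mu)\|\to0$ uniformly in $i$. The map $Z\mapsto Z-\E[Z\mid s]$ is a contraction. Hence the least betting error with signal $s$, namely $\|Z_i-\E[Z_i\mid s]\|^2$, converges uniformly in $i$ to $\|\phi(\mu)-\E[\phi(\mu)\mid s]\|^2$. For each of the finitely many inadequate signals, this limit is strictly larger than it is for $\bar s$. Since $\lambda_n\to\infty$, such a signal is eventually worse than buying $\bar s$, reporting $v_i$, and betting optimally. That strategy was already allowed, so for large $n$ we have an equilibrium of the unrestricted game.
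\end{proof}

\end{document}
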